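\documentclass{article}
\usepackage[totalwidth=14cm,totalheight=23cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^d}
\newcommand{\ball}{\mathbb B}
\newcommand{\mink}{\R^{d,1}}
\newcommand{\fut}{\operatorname{I}^+(0)}
\newcommand{\SO}{\operatorname{SO}^+(d,1)}
\newcommand{\K}{\mathbf K}
\newcommand{\rad}{\mathbf v}
\newcommand{\A}{\mathrm A}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Leb}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\grad}{grad}

\title{A short solution of the equivariant Minkowski problem\\ in Minkowski space}
\author{Claude}
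\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma_\tau$ be an affine deformation of a uniform lattice $\Gamma$ of
$\SO$. F.~Bonsante and F.~Fillastre proved that each $\Gamma$-invariant Radon
measure on $\Hyp$ is the area measure of exactly one $\Gamma_\tau$-invariant
future convex set of Minkowski space. Their proof rests on a study of the
covolume of invariant convex sets.

We give a short proof in which the group plays no part in the construction of
the solution. An elementary estimate bounds the distance from a convex set to
the boundary of its domain of dependence by the largest mass that its area
measure gives to a unit ball. It solves the Minkowski problem for all continuous
boundary values and all measures which are uniformly bounded on unit balls.
When the data are invariant, so is the solution, by uniqueness.
\end{abstract}

\tableofcontents

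\section{Introduction}

This paper is about convex sets with prescribed area measure in Minkowski space
$\mink$, $d\geq2$, that is, in $\R^{d+1}$ with the bilinear form
\[
 \la X,Y\ra_-=X_1Y_1+\dots+X_dY_d-X_{d+1}Y_{d+1}~.
\]
We write $\fut$ for the open cone of future time-like vectors. Its unit vectors
form the hyperbolic space $\Hyp$.

A \emph{future convex set} is a non-empty closed convex set $\K\neq\mink$ with
$\K+\fut\subset\K$. It is \emph{F-convex} if each vector of $\Hyp$ is normal to
one of its support planes. In this case $\K$ has an \emph{area measure}
$\A(\K)$, a Radon measure on $\Hyp$ introduced in \cite{FV16}. If $\partial\K$
is smooth and space-like with positive Gauss--Kronecker curvature, the density
of $\A(\K)$ is the inverse of this curvature, seen as a function of the normal.
The Minkowski problem consists in recovering $\K$ from $\A(\K)$, under a
condition at infinity or a condition of invariance.

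With a condition at infinity, the problem was solved for smooth data by
A.-M.~Li \cite{Li95}. For $d=2$, semi-continuous boundary values are treated in
\cite{BS17,BSS19}. For sets invariant under a uniform lattice of $\SO$, the
smooth case is due to V.~Oliker and U.~Simon \cite{OS83} and the polyhedral case
to F.~Fillastre \cite{Fil13}. T.~Barbot, F.~B\'eguin and A.~Zeghib \cite{BBZ11}
settled the smooth case for affine deformations of the lattice when $d=2$.
Finally F.~Bonsante and F.~Fillastre \cite{BF17} allowed any dimension, any
affine deformation and any invariant measure. Their theorem and their method
were recently extended to divisible convex cones by A.~Ablondi \cite{Abl26}.
Our aim is a simpler proof of the theorem of Bonsante and Fillastre.

\subsection{Main results}

Fix a uniform lattice $\Gamma<\SO$, possibly with torsion, and a \emph{cocycle}
$\tau:\Gamma\to\R^{d+1}$, that is, a map satisfying
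$\tau_{\alpha\beta}=\tau_\alpha+\alpha\tau_\beta$. The isometries
$\gamma_\tau(p)=\gamma p+\tau_\gamma$ form a group $\Gamma_\tau$. A future convex
set preserved by $\Gamma_\tau$ is called \emph{$\tau$-convex}.

\begin{theorem}[{\cite[Theorem 1.1]{BF17}}]\label{thm:main}
Every $\Gamma$-invariant Radon measure $\mu$ on $\Hyp$ is the area measure of
one and only one $\tau$-convex set.
\end{theorem}

We deduce it from a statement with no group in it. An F-convex set is described
by its support function $h$, a convex function on the open unit ball $\ball$ of
$\R^d$. Given $g\in C^0(\partial\ball)$, the set is called \emph{$g$-convex} if
$h$ extends continuously to $\overline\ball$ with boundary values $g$. Let $h_g$
be the convex envelope of $g$, let $\lambda(x)=\sqrt{1-\|x\|^2}$, and for a
measure $\mu$ on $\Hyp$ put
\[
 |\mu|_r=\sup\{\mu(D)\mid D\text{ is an open hyperbolic ball of radius }r\}~.
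\]

\begin{theorem}\label{thm:free}
Let $g\in C^0(\partial\ball)$ and let $\mu$ be a Radon measure on $\Hyp$ with
$|\mu|_2<\infty$. Exactly one $g$-convex set has area measure $\mu$. Its support
function satisfies
\begin{equation}\label{eq:bound}
 h_g-c_d\,|\mu|_2^{1/d}\,\lambda\ \leq\ h\ \leq\ h_g~,
\end{equation}
where $c_d$ depends only on $d$.
\end{theorem}

In analytic terms, Theorem~\ref{thm:free} solves the Dirichlet problem
$\MA(h)=\lambda^{-1}\mu$, $h|_{\partial\ball}=g$, for the Monge--Amp\`ere
measure. So for continuous boundary values it also gives
\cite[Theorem 1.3]{BF17}, and shows that their equivariance is not needed there.

The difficulty is that a non-zero invariant measure has infinite mass, whereas
the classical existence theorem \cite{RT77} requires finite mass. For results
with infinite mass, see \cite{SZ24}, where the boundary values are zero, and
\cite{BLSZ26}, where solutions of finite energy $\int(h_g-h)\dd\MA(h)$ are
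found. In the equivariant problem this energy is infinite unless it vanishes.
We are not aware of an earlier statement of Theorem~\ref{thm:free}.

\subsection{Outline of the paper}

The proofs in \cite{BF17,Abl26} minimize a functional on the space of invariant
convex sets. They need the convexity of the covolume, obtained from convex
fundamental domains for $\Gamma_\tau$, and its first variation, obtained from an
equivariant smoothing theorem. In \cite{BF17} the existence of a minimum relies
in addition on the maximal invariant domain and on estimates for its
cosmological time. None of this is used below, and we quote no existence theorem
for the Monge--Amp\`ere equation. The three standard properties of the
Monge--Amp\`ere measure that we do quote are gathered in
Theorem~\ref{thm:classical}.

Section~\ref{sec:2} starts with a direct proof of the formula $\A=\lambda\MA$,
which is obtained by approximation in \cite{BF17}. Then comes the key step,
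Lemma~\ref{lem:estimate}. To bound $(h_g-h)/\lambda$, we move to the center of
$\ball$, by an isometry, a point where this function is nearly maximal, and there
we slide planes as in Alexandrov's maximum principle. Only the mass of one unit
ball enters the resulting bound. This lets us pass in one step from measures with
finite support to measures with infinite mass. When $\mu$ has a bounded density,
a bound like \eqref{eq:bound} already follows from the comparison principle,
compare \cite{BS17}, but that argument does not cover singular measures. The
case of a finite support, Lemma~\ref{lem:finite}, is classical. We prove it by
Minkowski's finite-dimensional variational method, in the form given to it by
Gu, Luo, Sun and Yau \cite{GLSY16}.

In Section~\ref{sec:3} we check that all $\tau$-convex sets have the same
continuous boundary values. This fact is in \cite{BF17}. The idea of deriving it
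from a smooth equivariant function, made convex or concave by adding a multiple
of $\lambda$, is taken from \cite{BaF20,NS23,Abl25}.

The theorems are proved in Section~\ref{sec:4}. Uniqueness comes from the
comparison principle, as in \cite{BF17}. Deducing invariance from uniqueness is
a familiar device, compare \cite{NS23} for surfaces of constant curvature. The
other results of \cite{BF17}, on the convexity of the covolume and on
regularity, are not discussed here.

\subsection{Notations}

\begin{center}
\begin{tabular}{|l|l|}
\hline
$\la\cdot,\cdot\ra$, $\|\cdot\|$, $\Leb$ & scalar product, norm and Lebesgue measure of $\R^d$\\
$\|X\|_-$ & $\sqrt{-\la X,X\ra_-}$, for $X\in\fut$\\
$\hat x$ & the vector $(x,1)$, so that $\lambda(x)=\|\hat x\|_-$ for $x\in\ball$\\
$\rad:\ball\to\Hyp$ & the radial map $\rad(x)=\hat x/\lambda(x)$\\
$\partial h(x)$, $\partial h(E)$ & subdifferential of $h$ at $x$, and its union over $x\in E$\\
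\hline
\end{tabular}
\end{center}

Measures on $\Hyp$ and on $\ball$ are identified through $\rad$. In this model
the hyperbolic distance from $0$ to $x$ is $\operatorname{artanh}\|x\|$. Weak
convergence of measures is tested on continuous functions with compact support.

\section{F-convex sets and their area measure}\label{sec:2}

\subsection{Background}

We use freely the basic theory of convex functions, as found in \cite{Roc97}.

\paragraph{Support functions.}
The support function $H(X)=\sup_{p\in\K}\la p,X\ra_-$ of a future convex set
$\K$ is sublinear, and infinite outside the closure of $\fut$. Suppose that it is
finite on $\fut$, and put $h(x)=H(\hat x)$ for $x\in\ball$, so that
$H\circ\rad=h/\lambda$. Among the inequalities $\la p,X\ra_-\leq H(X)$ which
define $\K$, those with $X$ light-like follow from those with $X\in\fut$, by
sublinearity. Hence $\K$ is the epigraph of the Legendre--Fenchel transform
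$y\mapsto\sup_{x\in\ball}(\la x,y\ra-h(x))$, and its face with normal $\rad(x)$ is
\begin{equation}\label{eq:face}
 \K(x)=\{(y,\la x,y\ra-h(x))\mid y\in\partial h(x)\}\neq\emptyset~.
\end{equation}
So $\K$ is F-convex exactly when $H$ is finite on $\fut$. By duality,
$\K\mapsto h$ is a bijection from F-convex sets to convex functions on $\ball$.

If $\sigma(p)=\gamma p+w$ with $\gamma\in\SO$, the support function of
$\sigma(\K)$ is
\begin{equation}\label{eq:action}
 (\sigma\cdot H)(X)=H(\gamma^{-1}X)+\la w,X\ra_-~.
\end{equation}
The same formula defines $\sigma\cdot F$ for any function $F$ on $\fut$.

\paragraph{Area measure.}
For an F-convex set $\K$ and a relatively compact Borel set $E\subset\ball$, let
$V_\epsilon(E)$ be the volume of
\begin{equation}\label{eq:collar}
 \{p+t\rad(x)\mid x\in E,\ p\in\K(x),\ 0<t\leq\epsilon\}~.
\end{equation}
Following \cite{FV16,BF17}, the area measure, written $\A(\K)$ or $\A(h)$, is
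given on such sets by $\A(\K)(E)=\lim_{\epsilon\to0}V_\epsilon(E)/\epsilon$.
Proposition~\ref{prop:area} will show again that the limit exists and defines a
Radon measure. Isometries preserve volume, so
\begin{equation}\label{eq:natural}
 \A(\sigma(\K))=\gamma_*\A(\K)~.
\end{equation}

\paragraph{Monge--Amp\`ere measure.}
For $h$ convex on $\ball$, the formula $\MA(h)(E)=\Leb(\partial h(E))$ defines a
Radon measure on $\ball$ \cite[1.1.13]{Gut01}.

\begin{theorem}\label{thm:classical}
Let $h$, $h'$ and $h_n$ be convex functions on $\ball$.
\begin{enumerate}[nolistsep,label=\textup{(\alph*)}]
\item If $h_n\to h$ locally uniformly, then $\MA(h_n)\to\MA(h)$ weakly
\textup{\cite[1.2.3]{Gut01}}.
\item $\MA(h+h')\geq\MA(h)$ \textup{\cite[Lemma 2.9]{Fig17}}.
\item If $h$ and $h'$ are continuous on $\overline\ball$, agree on
$\partial\ball$ and satisfy $\MA(h)=\MA(h')$, then $h=h'$
\textup{\cite[1.4.6]{Gut01}}.
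\end{enumerate}
\end{theorem}

\subsection{A formula for the area measure}

\begin{proposition}\label{prop:area}
For every convex function $h$ on $\ball$, $\A(h)=\lambda\,\MA(h)$.
\end{proposition}

\begin{proof}
For $t>0$ and $y\in\R^d$ put $h_t=h-t\lambda$ and
\[
 U(y,t)=\sup_{x\in\ball}\big(\la x,y\ra-h(x)+t\lambda(x)\big)~.
\]
The function of $x$ in brackets is strictly concave. If $q\in\partial h(0)$, its
radial derivative is at most $\|y\|+\|q\|-t\|x\|/\lambda(x)$, which is negative
near $\partial\ball$, locally uniformly in $(y,t)$. So the supremum is attained
at a single point $\xi(y,t)\in\ball$, which depends continuously on $(y,t)$. The
convex function $U$ has the continuous subgradient $(\xi,\lambda(\xi))$, hence it
is $C^1$ and $\partial_tU=\lambda(\xi)>0$. Therefore $\Psi(y,t)=(y,U(y,t))$ is an
injective $C^1$ map with Jacobian $\lambda(\xi)$.

The equation $\xi(y,t)=x$ means that $y$ belongs to
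$\partial h_t(x)=\partial h(x)+tx/\lambda(x)$. In particular $\xi(\cdot,t)$ pushes
$\Leb$ forward to $\MA(h_t)$. Moreover, if $y=y_0+tx/\lambda(x)$ with
$y_0\in\partial h(x)$, then
\[
 \Psi(y,t)=(y_0,\la x,y_0\ra-h(x))+t\rad(x)~.
\]
By \eqref{eq:face}, the set \eqref{eq:collar} is thus the image under $\Psi$ of
$\{\xi\in E,\ 0<t\leq\epsilon\}$, and
\[
 V_\epsilon(E)=\int_0^\epsilon\Big(\int_E\lambda\dd\MA(h_t)\Big)\dd t~.
\]
By Theorem~\ref{thm:classical}(a) and (b), the measures $\MA(h_t)-\MA(h)$ are
non-negative and tend weakly to $0$ as $t\to0$. So their mass on the relatively
compact set $E$ tends to $0$, and the inner integral tends to
$\int_E\lambda\dd\MA(h)$.
\end{proof}

\subsection{The a priori estimate}

\begin{lemma}\label{lem:estimate}
Let $h_0$ and $h$ be convex functions on $\ball$, and suppose that
$T=\sup_\ball\,(h_0-h)/\lambda$ is finite. Then
\[
 T\leq c_d\,|\A(h)|_1^{1/d}~,\qquad\text{where }
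 c_d=6\Big(\frac{5}{4\Leb(\ball)}\Big)^{1/d}~.
\]
\end{lemma}

\begin{proof}
We may assume $T>0$. Let $\K_0$ and $\K$ be the corresponding F-convex sets. As
$T=\sup_{\Hyp}(H_0-H)$, formulas \eqref{eq:action} and \eqref{eq:natural} show
that $T$ and $|\A(h)|_1$ do not change when one isometry is applied to both sets.
Since $\SO$ is transitive on $\Hyp$, we may assume $h_0(0)-h(0)>\frac9{10}T$.
After a translation we may also assume that the origin lies in the face
$\K_0(0)$, so that $h_0\geq0$ and $h_0(0)=0$. Then
\[
 h(0)<-\tfrac9{10}T\qquad\text{and}\qquad h\geq-T\lambda~.
\]
Let $D=\{\|x\|<\frac35\}$, on whose boundary $\lambda=\frac45$. For
$\|y\|\leq T/6$ and $x\in\partial D$,
\[
 h(x)-\la x,y\ra\geq-\tfrac45T-\tfrac1{10}T>h(0)~.
\]
So the minimum of $h-\la\cdot,y\ra$ on $\overline D$ is attained in $D$, which
gives $y\in\partial h(D)$. The hyperbolic radius of $D$ is $\log2<1$. By
Proposition~\ref{prop:area},
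\[
 |\A(h)|_1\geq\A(h)(D)\geq\tfrac45\,\Leb(\partial h(D))
 \geq\tfrac45\,\Leb(\ball)\,(T/6)^d~.\qedhere
\]
\end{proof}

\subsection{Measures with finite support}

Let $g\in C^0(\partial\ball)$. Its \emph{convex envelope} $h_g$ is the supremum
on $\ball$ of the affine functions which are at most $g$ on $\partial\ball$. It
is convex and extends continuously by $g$. Indeed, given $\ell\in\partial\ball$
and $\epsilon>0$, there is $k$ such that
\[
 |g(x)-g(\ell)|\leq\epsilon+k(1-\la x,\ell\ra)\qquad\text{for }x\in\partial\ball~.
\]
The right-hand side is affine in $x$, so it also bounds $|h_g(x)-g(\ell)|$ for
$x\in\ball$.

\begin{lemma}\label{lem:finite}
Let $\mu$ be a Radon measure on $\ball$ with finite support. There is a convex
function $h$ on $\ball$ such that $\A(h)=\mu$ and $h_g-C\lambda\leq h\leq h_g$
for some constant $C$.
\end{lemma}

\begin{proof}
Write $\lambda^{-1}\mu=\sum_{i=1}^Nm_i\delta_{x_i}$ with distinct $x_i$ and
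$m_i>0$. For $y\in\R^d$ and $a\in\R^N$ let
\begin{gather*}
 u(y)=\max_{\ell\in\partial\ball}\big(\la\ell,y\ra-g(\ell)\big)~,\qquad
 u_a(y)=\max\big\{u(y),\ \la x_1,y\ra+a_1,\ \dots,\ \la x_N,y\ra+a_N\big\}~,\\
 \Phi(a)=\int_{\R^d}(u_a-u)\dd\Leb-\sum_im_ia_i~.
\end{gather*}
The function $u(y)$ differs from $\|y\|$ by at most $M=\max|g|$, and $\|x_i\|<1$.
So $u_a-u$ vanishes outside a fixed ball as long as $a$ stays bounded, and $\Phi$
is finite and continuous. Moreover $u_a(y)-u(y)\geq(a_i-M-2\|y\|)_+$ for each
$i$. Integrating and averaging over $i$, we find $c>0$ such that
\[
 \Phi(a)\geq\sum_i\big(c\,(a_i-M)_+^{d+1}-m_ia_i\big)~.
\]
The $i$-th term tends to $+\infty$ as $|a_i|\to\infty$, so $\Phi$ has a minimum
point $a$. (If $N=0$, just take $u_a=u$.)

The function $u_a$ is a maximum of affine functions with pairwise distinct
slopes. At almost every $y$ it is differentiable, and then only one of them
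attains the maximum. For such a $y$, the vector $\grad u_a(y)$ lies in
$\partial\ball\cup\{x_1,\dots,x_N\}$, and $\partial u_a(y)/\partial a_i$ is $1$
if $\grad u_a(y)=x_i$ and $0$ otherwise. As $u_a(y)$ is $1$-Lipschitz in $a_i$,
dominated convergence gives
\[
 0=\frac{\partial\Phi}{\partial a_i}(a)=\Leb(\{\grad u_a=x_i\})-m_i~.
\]

Let $h$ be the restriction to $\ball$ of the Legendre--Fenchel transform of
$u_a$. It is the supremum of the functions $l=\la\cdot,y\ra-s$ with
$s\geq u_a(y)$, that is, of the affine functions such that $l\leq g$ on
$\partial\ball$ and $l(x_i)\leq-a_i$ for all $i$. Hence $h\leq h_g$. Choose
$C\geq0$ with $h_g(x_i)-C\lambda(x_i)\leq-a_i$ for all $i$. Every affine minorant
of the convex function $h_g-C\lambda$ is then such an $l$, so
$h\geq h_g-C\lambda$.

Finally, for $x\in\ball$, the conditions $y\in\partial h(x)$ and
$x\in\partial u_a(y)$ are equivalent. So for every Borel set $E\subset\ball$,
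\[
 \MA(h)(E)=\Leb(\{\grad u_a\in E\})=\sum_{x_i\in E}m_i~,
\]
and $\A(h)=\mu$ by Proposition~\ref{prop:area}.
\end{proof}

\section{Invariant convex sets}\label{sec:3}

\subsection{Finiteness of the support function}

The following lemma, proved much as in \cite{BF17}, ensures that every
$\tau$-convex set has an area measure.

\begin{lemma}\label{lem:fconvex}
Every $\tau$-convex set is F-convex.
\end{lemma}

\begin{proof}
Let $H$ be its support function and
$W=\{x\in\overline\ball\mid H(\hat x)<\infty\}$. This set is convex, and it is
not empty because a future convex set lies in a half-space. By \eqref{eq:action}
it is invariant under the projective action of $\Gamma$. For a uniform lattice,
the closure of any orbit in $\overline\ball$ contains $\partial\ball$
\cite[Chapter 12]{Rat06}. So the convex set $W$ is dense in $\overline\ball$, and
therefore contains $\ball$.
\end{proof}

\subsection{Boundary values}

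\begin{lemma}\label{lem:model}
There is a smooth $1$-homogeneous function $F$ on $\fut$ such that
$\gamma_\tau\cdot F=F$ for all $\gamma\in\Gamma$, and such that $f(x)=F(\hat x)$
extends continuously to $\overline\ball$.
\end{lemma}

\begin{proof}
Since $\Gamma$ acts properly and cocompactly, there is a smooth function $\rho$
on $\Hyp$, with compact support, such that $\sum_\gamma\rho\circ\gamma^{-1}=1$.
Put
\[
 P(\eta)=\sum_{\gamma\in\Gamma}\rho(\gamma^{-1}\eta)\,\tau_\gamma~,\qquad
 F(X)=\big\la P(X/\|X\|_-),X\big\ra_-~.
\]
The cocycle relation gives $P(\gamma\eta)=\gamma P(\eta)+\tau_\gamma$, hence
$\gamma_\tau\cdot F=F$.

In particular $F\circ\gamma^{-1}-F$ is linear, so the Hessian of $F$ is
$\Gamma$-invariant. The Hessian of $-\|\cdot\|_-$ restricts to the hyperbolic
metric on $T\Hyp$. Both Hessians are homogeneous of degree $-1$ and have the
radial direction in their kernel. By cocompactness, there is thus a constant $C$
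such that the two functions $\pm F-C\|\cdot\|_-$ are convex. Then so are
$\pm f-C\lambda$, and for $x\in\ball$ and $0<s<1$ we get
\[
 \big|f(sx)-sf(x)-(1-s)f(0)\big|\leq C\big(\lambda(sx)-s\lambda(x)-(1-s)\big)~.
\]
As $s\to1$, the right-hand side tends to $0$ uniformly in $x$. So $f$ is the
uniform limit on $\ball$ of the functions $x\mapsto(f(sx)-(1-s)f(0))/s$, each of
which is continuous on $\overline\ball$.
\end{proof}

We denote by $g_\tau\in C^0(\partial\ball)$ the boundary values of $f$.

\begin{proposition}\label{prop:boundary}
Every $\tau$-convex set is $g_\tau$-convex, and $\Gamma_\tau$ sends
$g_\tau$-convex sets to $g_\tau$-convex sets.
\end{proposition}

\begin{proof}
Let $\K$ be an F-convex set. By \eqref{eq:action} and Lemma~\ref{lem:model},
\begin{equation}\label{eq:difference}
 \gamma_\tau\cdot H-F=(H-F)\circ\gamma^{-1}\qquad\text{on }\fut~.
\end{equation}
The set $\K$ is $g_\tau$-convex if and only if $H-F$ tends to $0$ at every future
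light-like vector. By \eqref{eq:difference} this property passes to
$\gamma_\tau(\K)$.

If $\K$ is $\tau$-convex, it is F-convex by Lemma~\ref{lem:fconvex}, and
\eqref{eq:difference} says that the continuous function $H-F$ is
$\Gamma$-invariant. It is then bounded on $\Hyp$, which means that
$(h-f)/\lambda$ is bounded on $\ball$. So $h-f$ tends to $0$ at $\partial\ball$.
\end{proof}

\section{Proofs of the main results}\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Uniqueness follows from Proposition~\ref{prop:area} and
Theorem~\ref{thm:classical}(c).

For $n\geq1$, divide the hyperbolic ball of center $0$ and radius $n$ into
finitely many Borel sets of hyperbolic diameter less than $1/n$, and concentrate
the $\mu$-mass of each of them at one of its points. The resulting measures
$\mu_n$ have finite support, converge weakly to $\mu$, and satisfy
$|\mu_n|_1\leq|\mu|_2$. Lemma~\ref{lem:finite} provides convex functions
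$h_n\leq h_g$ with $\A(h_n)=\mu_n$ and $\sup(h_g-h_n)/\lambda<\infty$. By
Lemma~\ref{lem:estimate},
\[
 h_g-c_d\,|\mu|_2^{1/d}\,\lambda\ \leq\ h_n\ \leq\ h_g~.
\]
Being convex and uniformly bounded, the $h_n$ have a subsequence which converges
locally uniformly to a convex function $h$. This function satisfies
\eqref{eq:bound}, so it extends continuously by $g$. By
Theorem~\ref{thm:classical}(a) and Proposition~\ref{prop:area}, $\A(h)=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every hyperbolic ball of radius $2$ is sent into a fixed compact set by some
element of $\Gamma$, so $|\mu|_2<\infty$. By Theorem~\ref{thm:free} there is a
unique $g_\tau$-convex set $\K$ with $\A(\K)=\mu$. For $\gamma\in\Gamma$, the set
$\gamma_\tau(\K)$ is $g_\tau$-convex by Proposition~\ref{prop:boundary}, and its
area measure is $\gamma_*\mu=\mu$ by \eqref{eq:natural}. Hence
$\gamma_\tau(\K)=\K$, and $\K$ is $\tau$-convex. Any $\tau$-convex set with area
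measure $\mu$ is $g_\tau$-convex by Proposition~\ref{prop:boundary}, so it is
equal to $\K$.
\end{proof}

\begin{remark}
The solution depends continuously on the measure. Let invariant measures $\mu_n$
converge weakly to $\mu$, and let $h_n$ and $h$ be the corresponding solutions.
The numbers $|\mu_n|_2$ are bounded, so by \eqref{eq:bound} the $h_n$ are
uniformly bounded and each limit of a subsequence has boundary values $g_\tau$.
Such a limit has area measure $\mu$, so it is $h$. As $H_n-H$ is
$\Gamma$-invariant, it tends to $0$ uniformly on $\Hyp$.
\end{remark}

\end{document}
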